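\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\makeatletter
\def\@seccntformat#1{\csname the#1\endcsname.\hspace{1ex}}
\renewcommand{\subsection}{\@startsection{subsection}{2}{\z@}{2ex}{0ex}{\normalsize\bfseries}}
\makeatother
\numberwithin{equation}{subsection}

\newtheoremstyle{it}{1em}{3pt}{\itshape}{}{\bfseries}{. ---}{0.5em}{}
\newtheoremstyle{up}{1em}{3pt}{}{}{\bfseries}{. ---}{0.5em}{}
\swapnumbers
\theoremstyle{it}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{up}
\newtheorem{dfn}[subsection]{Definition}
\newtheorem*{rem*}{Remark}

\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\Spc}{\mathcal{S}\mathrm{pc}}
\newcommand{\Spt}{\mathcal{S}\mathrm{pt}}
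\newcommand{\Cat}{\mathcal{C}\mathrm{at}_\infty}
\newcommand{\Corr}{\mathcal{C}\mathrm{orr}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Sect}{\mathrm{Sect}}
\newcommand{\LMod}{\mathrm{LMod}}
\newcommand{\RMod}{\mathrm{RMod}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}^1}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{The $\infty$-category of finite correspondences\\ of a motivic ring spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Elmanto, Hoyois, Khan, Sosnilo and Yakerson attached spaces of finite correspondences to a motivic ring spectrum $R$. They conjectured that these are the mapping spaces of an $\infty$-category through which the functor from framed correspondences to $R$-modules factors. We prove this over any quasi-compact quasi-separated base. We also show that the fundamental classes of framed finite syntomic morphisms can be made homotopy coherent in a unique way.
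\end{abstract}

\section*{Introduction}

The transfers of a cohomology theory of schemes are recorded by a category of correspondences. For motivic cohomology this is Voevodsky's category of finite correspondences, and for Milnor--Witt motivic cohomology it is the category of Calm\`es and Fasel \cite{CF}. Elmanto, Hoyois, Khan, Sosnilo and Yakerson \cite{E2} showed that both are instances of one construction, which we now recall. Fix a base scheme $S$ and a ring spectrum $R$ in the stable motivic homotopy category $\SH(S)$. The bivariant homology of a finite morphism $f\colon Z\to X$ is the space
\[
 R^{\BM}(Z/X):=\Map_{\SH(X)}(f_*\one_Z,R_X).
\]
The space of \emph{finite $R$-correspondences} from $X$ to $Y$ is
\[
 \mathrm{Corr}^R_S(X,Y):=\colim_{Z\subset X\times_SY}R^{\BM}(Z/X),
\]
where $Z$ runs over the reduced closed subschemes which are finite and universally open over $X$. The product of bivariant classes gives a composition law, associative up to homotopy.

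In \cite[\S1.2]{E2} it is conjectured that these are the mapping spaces of an $\infty$-category, which lies between the $\infty$-category $\Corr^{\fr}(\Sm_S)$ of framed correspondences and that of $R$-modules. The corresponding statements for homotopy categories are proved there. This yields the $\infty$-category when the spaces are discrete, as they are in the two examples above, but they are not discrete for the sphere spectrum or for $K$-theory. To our knowledge the general case has remained open. The aim of this paper is to prove the conjecture (see Theorem \ref{main} for the full statement).

\begin{thm*}
Let $S$ be quasi-compact and quasi-separated, and let $R$ be an $\mathbb{E}_1$-algebra in $\SH(S)$. There are an $\infty$-category $\Corr^R(\Sm_S)$ with mapping spaces $\mathrm{Corr}^R_S(X,Y)$ and a commutative square of $\infty$-categories
\[
 \xymatrix@C=40pt{
 \Corr^{\fr}(\Sm_S)\ar[r]\ar[d]_{\Phi^R}&\SH(S)\ar[d]^{R\otimes-}\\
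 \Corr^R(\Sm_S)\ar[r]^-{M^R}&\LMod_R(\SH(S)),}
\]
where $\Phi^R(X)=X$ and $M^R(X)=R\otimes\Sigma^\infty X_+$. On morphisms, $\Phi^R$ is given by fundamental classes.
\end{thm*}

Two coherence problems have to be solved. The first is that composition uses the product of bivariant classes, while the colimit uses their push-forward. Both operations are contained in the extension of $\SH$ to the $2$-category of spans, due to Gaitsgory--Rozenblyum \cite{GR} and Macpherson \cite{M}. The technique of reading bivariant homology off such a $2$-functor, with push-forward coming from the $2$-morphisms, appears in Abe's work \cite{A}. We take the Grothendieck construction of the $2$-functor and invert its $2$-morphisms.

The second problem is more serious. The fundamental classes of D\'eglise, Jin and Khan \cite{DJK} are built by deformation to the normal cone, and their compatibility with composition is a homotopy. To define $\Phi^R$ we need all the higher homotopies. We do not construct them by hand. Instead we show that a coherent system of maps $f_*g^*E_Y\to E_X$, indexed by framed correspondences, is the same thing as a structure of framed transfers on the extension of $E$ to singular schemes. The reconstruction theorem of \cite{E1} and \cite{H2}, which rests on work of Voevodsky and Garkusha--Panin \cite{GP}, then shows that the space of such systems is contractible (Theorem \ref{unique}). It remains to see that the resulting classes are the fundamental classes. For this we prove that a bivariant class is determined by the transfer it induces along a single correspondence between smooth schemes. For such transfers the comparison theorem of \cite{E2} applies.

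In \S\ref{prelim} we state the known results that we use. The $\infty$-category and the functor $M^R$ are constructed in \S\ref{constr}. In \S\ref{singular} we extend motivic spectra, with or without transfers, to singular schemes. The existence and uniqueness of coherent trace maps is proved in \S\ref{sections}. In \S\ref{fund} we identify them with fundamental classes and prove the main theorem. A few examples are given in \S\ref{examples}. Monoidal structures, which are not part of the statement above, are not discussed.

\subsection*{Conventions and notations}\mbox{}\\
\indent
We use $\infty$-categories as in \cite{HTT}, and pass to a larger universe when needed. We write $\Spc$ for the $\infty$-category of spaces and $\cP(\mathcal{E})$ for $\Fun(\mathcal{E}^{\op},\Spc)$. Bold letters are used for $(\infty,2)$-categories, and $\bC^{\mathrm{coop}}$ is obtained from $\bC$ by reversing both $1$-morphisms and $2$-morphisms.

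The base $S$ is quasi-compact and quasi-separated. We denote by $\Sch_S$ the category of separated $S$-schemes of finite type, and by $\Sm_S$ the full subcategory of smooth ones. For $X\in\Sch_S$, the category $\Sch_X$ is the slice of $\Sch_S$ over $X$. The inverse image of $E\in\SH(S)$ on $X$ is $E_X$, and $E(X):=\Map(\one_X,E_X)$.

\section{Some preliminaries on correspondences}\label{prelim}

\subsection{}\label{spans}
Let $\bC$ be the $2$-category with the same objects as $\Sch_S$, in which $\bC(X,Y)$ is the category of spans
\[
 X\xleftarrow{\ f\ }Z\xrightarrow{\ g\ }Y
\]
with $f$ finite. A morphism of such spans is automatically finite. Spans are composed by fiber product, and $g\mapsto(\mathrm{id},g)$ is a functor $\Sch_S\to\bC$. Let $\bC^\circ(X,Y)\subset\bC(X,Y)$ be the full subcategory of spans for which $f$ is universally open. These subcategories form a $2$-category $\bC^\circ$. Everything below remains true, with the same proofs, if the condition of universal openness is dropped.

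\subsection{}\label{univ}
By a \emph{coefficient functor} we mean a functor $D\colon\Sch_S^{\op}\to\Cat$ such that, for finite $f$, the functor $f^*:=D(f)$ has a right adjoint $f_*$ commuting with arbitrary base change. A \emph{morphism} of coefficient functors is a natural transformation $\phi$ such that $\phi f_*\to f_*\phi$ is an equivalence for finite $f$.

\begin{thm*}[{\cite[Ch.7, 3.2.2]{GR}, \cite{M}}]
Restriction to $\Sch_S^{\op}$ is an equivalence from the $\infty$-category of $2$-functors $\bC^{\mathrm{coop}}\to\mathbf{Cat}_\infty$ to the $\infty$-category of coefficient functors.
\end{thm*}

We use the same letter for $D$ and its extension. The extension sends a span to $f_*g^*\colon D(Y)\to D(X)$. It sends a morphism of spans $h$ to the transformation induced by the unit $\mathrm{id}\to h_*h^*$.

\subsection{}\label{groth}
A $2$-functor $D\colon\mathbf{B}\to\mathbf{Cat}_\infty$ has a Grothendieck construction $\int D\to\mathbf{B}$, natural in $D$ (see \cite[Ch.11]{GR}, \cite{N}). It is an $(\infty,2)$-category whose objects are the pairs $(b,E)$ with $E\in D(b)$. The $\infty$-category of morphisms from $(b,E)$ to $(b',E')$ is the right fibration over $\mathbf{B}(b,b')$ classified by $u\mapsto\Map(D(u)E,E')$. On underlying $\infty$-categories, $\int D\to\mathbf{B}$ is the coCartesian fibration classified by $D$.

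Let $D$ be a coefficient functor, and take $\mathbf{B}=(\bC^\circ)^{\mathrm{coop}}$. The classifying space functor $\Cat\to\Spc$ preserves finite products. Applying it to the $\infty$-categories of morphisms of $\int D$, we therefore get an $\infty$-category (cf.\ \cite{GH}), which we denote by $\cG(D)$. By \cite[3.3.4.6]{HTT},
\begin{equation}\label{maps}
 \Map_{\cG(D)}\bigl((Y,F),(X,E)\bigr)\simeq
 \colim_{(Z,f,g)\in\bC^\circ(X,Y)}\Map_{D(X)}(f_*g^*F,E).
\end{equation}
The construction is functorial in $D$. An $\infty$-category $\mathcal{M}$ may be regarded as a constant coefficient functor. Then $\int(D\times\mathcal{M})\simeq(\int D)\times\mathcal{M}$, and so $\cG(D\times\mathcal{M})\simeq\cG(D)\times\mathcal{M}$.

\subsection{}\label{relpsh}
Let $\cA\to\cB$ be the coCartesian fibration classified by $A\colon\cB\to\Cat$. Consider the coCartesian fibration over $\cB^{\op}$ classified by $b\mapsto\cP(A(b))$, with restriction of presheaves as transition functors. By \cite[3.2.2.12]{HTT} and \cite[7.3]{GHN}, it is the $\infty$-category of functors from $\cA^{\op}$ to $\Spc$ relative to $\cB^{\op}$. In particular, its $\infty$-category of sections is $\cP(\cA)$, naturally in $A$. There is a dual statement for Cartesian fibrations.

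\subsection{}\label{spectra}
A \emph{framed correspondence} from $X$ to $Y$ is a span $(Z,f,g)$ with $f$ finite syntomic, together with a trivialization $\tau$ of the cotangent complex of $f$ in the $K$-theory space of $Z$. By \cite[\S4]{E1}, these are the morphisms of a symmetric monoidal semiadditive $\infty$-category $\Corr^{\fr}(\Sch_S)$. There are symmetric monoidal functors
\[
 \Sch_S\xrightarrow{\ \gamma\ }\Corr^{\fr}(\Sch_S)\longrightarrow\bC^\circ,
\]
the second of which forgets $\tau$. The full subcategory of smooth schemes is $\Corr^{\fr}(\Sm_S)$.

Let $\mathcal{E}$ be an $\infty$-category with an endofunctor $\Pi$ and a transformation $\infty\colon\mathrm{id}\to\Pi$. For a pointed presheaf $F$ on $\mathcal{E}$, let $\Omega F$ be the fiber of $F\circ\Pi\to F$. We put
\[
 \Spt(\mathcal{E}):=\lim\bigl(\cdots\xrightarrow{\Omega}\cP(\mathcal{E})_*\xrightarrow{\Omega}\cP(\mathcal{E})_*\bigr),
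\]
and call its objects $(E_0,E_1,\dots)$ \emph{spectra on $\mathcal{E}$}. In all our examples $\Pi$ is the product with $\PP$, and $\infty$ is the section at infinity. A spectrum on schemes, or on framed correspondences, is \emph{motivic} if its terms are $\mathbb{A}^1$-invariant Nisnevich sheaves. The motivic spectra on $\Sm_S$ and on $\Corr^{\fr}(\Sm_S)$ form $\SH(S)$ and $\SH^{\fr}(S)$ respectively.

For finite $f$, the functor $f_*$ on $\SH$ preserves colimits and satisfies base change and the projection formula. It is an equivalence if $f$ is a surjective closed immersion. See \cite[Appendix C]{H1} for these facts in our generality. Thus $\SH$ is a coefficient functor.

\subsection{}\label{known}
Let $f\colon Z\to X$ be finite, and let $\alpha\colon f_*\one_Z\to\one_X$ be a morphism. For $E\in\SH(X)$, it induces a \emph{transfer}
\[
 \alpha_*\colon E(Z)\simeq\Map(\one_X,f_*\one_Z\otimes E)\to E(X).
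\]
If $f$ is finite syntomic with a trivialization $\tau$, the fundamental class of \cite{DJK} is such a morphism $\eta_{f,\tau}$. Its homotopy class is compatible with every base change, because $f$ is flat.

\begin{thm*}
\begin{enumerate}
\item {\normalfont(Reconstruction, \cite{E1}, \cite{H2}.)} The forgetful functor $\gamma_*\colon\SH^{\fr}(S)\to\SH(S)$ is an equivalence.
\item {\normalfont(Comparison, \cite[\S1.1 and \S3]{E2}.)} Let $\gamma^*$ be the inverse of $\gamma_*$. Let $E\in\SH(S)$, and let $(Z,f,g,\tau)$ be a framed correspondence from $X$ to $Y$, where $X,Y\in\Sm_S$. The map $E(Y)\to E(X)$ given by $\gamma^*E$ is homotopic to $(\eta_{f,\tau})_*\circ g^*$.
\end{enumerate}
\end{thm*}

The functor $\gamma^*$ commutes with inverse images, hence so does $\gamma_*$. The upper arrow in the square of the Introduction is the functor $\mu\colon\Corr^{\fr}(\Sm_S)\to\SH(S)$ characterized by a natural equivalence
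\begin{equation}\label{mu}
 \Map(\mu(X),E)\simeq(\gamma^*E)_0(X).
\end{equation}

\section{Construction of the $\infty$-category}\label{constr}

We fix an $\mathbb{E}_1$-algebra $R$ in $\SH(S)$. Let $\RMod_R(X)$ be the $\infty$-category of right $R_X$-modules in $\SH(X)$. Direct and inverse images of modules are computed in $\SH$, so $\RMod_R$ is a coefficient functor.

\begin{dfn}
We define $\Corr^R(\Sch_S)$ to be the opposite of the full subcategory of $\cG(\RMod_R)$ spanned by the objects $(X,R_X)$. We write $X$ for this object. The full subcategory of smooth schemes is denoted by $\Corr^R(\Sm_S)$.
\end{dfn}

\begin{lem}\label{mapping}
The mapping space from $X$ to $Y$ in $\Corr^R(\Sch_S)$ is $\mathrm{Corr}^R_S(X,Y)$. Let $\alpha\in R^{\BM}(Z/X)$ and $\beta\in R^{\BM}(T/Y)$ represent morphisms $X\to Y$ and $Y\to Y'$. Their composite is obtained by base changing $\beta$ to $R^{\BM}(Z\times_YT/Z)$, multiplying with $\alpha$, and pushing forward to the image of $Z\times_YT$ in $X\times_SY'$.
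\end{lem}
\begin{proof}
By the projection formula, $f_*g^*R_Y$ is the free module on $f_*\one_Z$. Hence (\ref{maps}) identifies the mapping space with the colimit of $R^{\BM}(Z/X)$ over $\bC^\circ(X,Y)$. By \ref{univ}, the transition maps are the push-forwards.

Let $P\subset\bC^\circ(X,Y)$ be the full subcategory of closed subschemes of $X\times_SY$, and let $P'\subset P$ consist of the reduced ones. For a span $Z$ in $\bC^\circ(X,Y)$, the morphism $Z\to X\times_SY$ is finite. Its scheme-theoretic image is finite and universally open over $X$, since $Z$ surjects onto it. Taking this image is left adjoint to the inclusion of $P$, so the inclusion is cofinal. The functor $Z\mapsto Z_{\mathrm{red}}$ from $P$ to $P'$ is also a right adjoint, hence cofinal, and $R^{\BM}(Z_{\mathrm{red}}/X)\to R^{\BM}(Z/X)$ is an equivalence. Thus the colimit may be taken over $P'$, which is the first claim.

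Composition in $\int\RMod_R$ gives the span $Z\times_YT$ with the morphism $\alpha\circ f_*g^*\beta$. This is by definition the product of $g^*\beta$ and $\alpha$, and the second claim follows.
\end{proof}

\begin{rem*}
This is the composition law of \cite[\S4]{E2}. If $R$ is not commutative, the product of bivariant classes depends on an ordering of the factors. Ours is the one for which correspondences act on left modules. The other is obtained by replacing $R$ by its opposite.
\end{rem*}

\subsection{}\label{gamma}
Let $\Gamma\colon\cG(\SH)\to\Spc$ be the functor corepresented by $(S,\one_S)$. The category $\bC^\circ(X,S)$ has the final object $Z=X$, so (\ref{maps}) gives
\[
 \Gamma(X,E)\simeq\Map(\one_X,E).
\]
A morphism represented by $\alpha\colon f_*g^*F\to E$ sends $y\colon\one_Y\to F$ to the composite
\[
 \one_X\to f_*\one_Z\xrightarrow{f_*g^*y}f_*g^*F\xrightarrow{\ \alpha\ }E.
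\]

\subsection{}\label{motive}
Put $\mathcal{M}:=\LMod_R(\SH(S))$. The functors $(E,N)\mapsto E\otimes_{R_X}N_X$ form a morphism of coefficient functors $\RMod_R\times\mathcal{M}\to\SH$. Indeed, both sides of
\[
 f_*E\otimes_{R_X}N_X\to f_*(E\otimes_{R_Z}N_Z)
\]
preserve colimits in $N$, and for a free module $N=R\otimes K$ this map is the projection formula. By \ref{groth} we obtain a functor
\[
 H^R\colon\Corr^R(\Sch_S)^{\op}\times\mathcal{M}\to\cG(\SH)\xrightarrow{\ \Gamma\ }\Spc,
 \qquad (X,N)\mapsto N(X).
\]
By \ref{gamma}, a correspondence $(Z,f,g,\alpha)$ acts by $g^*\colon N(Y)\to N(Z)$ followed by the transfer $N(Z)\to N(X)$ defined by $\alpha$.

If $X$ is smooth, $H^R(X,-)$ is corepresented by $R\otimes\Sigma^\infty X_+$. The Yoneda lemma therefore gives a functor $M^R\colon\Corr^R(\Sm_S)\to\mathcal{M}$ with a natural equivalence
\begin{equation}\label{MR}
 \Map_{\mathcal{M}}(M^R(X),N)\simeq H^R(X,N).
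\end{equation}

\section{Motivic spectra on singular schemes}\label{singular}

In this section we give a model of the $2$-functor $\SH$ in which both $g^*$ and $f_*$ are restrictions of presheaves. Enlarging the site for such purposes is a standard device, see for instance \cite{CD}.

\subsection{}\label{slices}
The slice categories form a pseudo-functor $X\mapsto\Sch_X$ from $\bC$ to ordinary categories. A span $(Z,f,g)$ sends the $X$-scheme $U$ to the $Y$-scheme $U\times_XZ$. Taking presheaves reverses $1$-morphisms and $2$-morphisms, so we get a $2$-functor $X\mapsto\cP(\Sch_X)$ on $\bC^{\mathrm{coop}}$, which we denote by $\cP$. The endofunctor $\Pi$ and the transformation $\infty$ are natural in $X\in\bC$. Passing to pointed objects and to the limit along $\Omega$, we get a $2$-functor $X\mapsto\Spt(\Sch_X)$, which we denote by $\Spt$. In both cases $g^*$ is restriction, and $(f_*E)(U)=E(U\times_XZ)$.

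Let $E$ be a motivic spectrum on $\Sch_X$, or on $\Corr^{\fr}(\Sch_X)$. For $p\colon U\to X$ in $\Sch_X$, restriction to smooth $U$-schemes gives an object $r_UE$ of $\SH(U)$, respectively of $\SH^{\fr}(U)$. The projections $Y\times_XU\to Y$ induce a morphism $r_XE\to p_*r_UE$. We say that $E$ is \emph{Cartesian} if the adjoint morphism $p^*r_XE\to r_UE$ is an equivalence for every $U$. By \ref{known}, a framed motivic spectrum is Cartesian if and only if its underlying spectrum is.

\begin{prop}\label{big}
The functor $r_X$ is an equivalence from the $\infty$-category of Cartesian motivic spectra on $\Sch_X$ to $\SH(X)$. It is also an equivalence from that of Cartesian motivic spectra on $\Corr^{\fr}(\Sch_X)$ to $\SH^{\fr}(X)$.
\end{prop}
\begin{proof}
We treat the two cases together. In the first case, a presheaf means a pointed presheaf. In the second it means a presheaf taking finite sums to products; these form a semiadditive $\infty$-category. The restriction $r_U$ preserves colimits of presheaves. In the second case this holds because it preserves sifted colimits and finite products.

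Let us check that $r_U$ commutes with the motivic localization $L$. In the first case, $r_U$ commutes with Nisnevich sheafification, since an \'etale scheme over a smooth $U$-scheme is smooth over $U$. It also commutes with the $\mathbb{A}^1$-singular construction, and so with $L$. The second case follows from the first, because $\gamma_*$ is conservative and commutes with $L$. This last fact is proved for smooth schemes in \cite[\S3.2]{E1}, and the proof applies to $\Sch_X$. Indeed, it rests on the following two properties, which do not involve smoothness. The presheaf $h(Y)$ of framed correspondences to $Y$ takes $\mathbb{A}^1$-homotopies in $Y$ to $\mathbb{A}^1$-homotopies. For a Nisnevich covering $Y'\to Y$ with \v{C}ech nerve $Y'_\bullet$, the map $h(Y')\to h(Y)$ has \v{C}ech nerve $h(Y'_\bullet)$ and is locally surjective, since a finite scheme over a henselian local scheme is a finite sum of henselian local schemes.

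A \emph{prespectrum} is a sequence of presheaves with maps $F_n\to\Omega F_{n+1}$. The inclusion of motivic spectra into prespectra has a left adjoint $Q$, given by
\[
 (QF)_n=\colim_k\Omega^kLF_{n+k}.
\]
Hence $r_U$ commutes with $Q$.

Let $e$ be the left adjoint of $r_X$ on presheaves, and let $p^{-1}$ be the inverse image of presheaves on smooth schemes. The canonical map $p^{-1}\to r_Ue$ is an equivalence: both functors preserve colimits, and both send the presheaf represented by $Y\in\Sm_X$ to the one represented by $Y\times_XU$. The functors $e$ and $p^{-1}$ commute with the left adjoint of $\Omega$, so they are computed termwise on prespectra. For a motivic spectrum $E$ on smooth $X$-schemes, we obtain
\[
 p^*E=Qp^{-1}E\xrightarrow{\ \sim\ }Qr_UeE\simeq r_UQeE.
\]
Taking $U=X$ shows that the left adjoint $Qe$ of $r_X$ is fully faithful. The general case then shows that its values are Cartesian. Since $r_X$ is conservative on Cartesian spectra, it is an equivalence.
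\end{proof}

\begin{cor}\label{sub}
The Cartesian motivic spectra form a full sub-$2$-functor of $\Spt$, which is equivalent to $\SH$.
\end{cor}
\begin{proof}
They are clearly stable under $g^*$. For finite $f$, we have $r_Uf_*E\simeq f_{U*}r_{U\times_XZ}E$, where $f_U$ is the base change of $f$. So they are stable under $f_*$ by base change in $\SH$.

By \ref{univ}, it remains to compare the two functors on $\Sch_S^{\op}$. The categories $\Sch_X$ form a fibration over $\Sch_S$ which is both Cartesian and coCartesian, and the $\Sm_X$ form a Cartesian subfibration. By \ref{relpsh}, the functors $r_X$ thus assemble to a functor between the corresponding fibrations of motivic spectra over $\Sch_S^{\op}$. On Cartesian spectra it commutes with inverse images by definition, and it is an equivalence on fibers by Proposition \ref{big}. Hence it is an equivalence of coCartesian fibrations.
\end{proof}

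From now on we identify $\SH$ with this sub-$2$-functor.

\section{Framed transfers as sections}\label{sections}

\subsection{}\label{defsect}
Put $\cB:=\Corr^{\fr}(\Sch_S)$. For a coefficient functor $D$, let $D_{\cB}\to\cB^{\op}$ be the coCartesian fibration classified by the composite $\cB^{\op}\to\bC^{\mathrm{coop}}\to\mathbf{Cat}_\infty$. By \ref{groth}, there is a functor $D_{\cB}\to\cG(D)$, natural in $D$.

A section $\sigma$ of $D_{\cB}$ consists of objects $\sigma_X\in D(X)$ and morphisms $f_*g^*\sigma_Y\to\sigma_X$, one for each framed correspondence, coherently compatible with composition. We call $\sigma$ \emph{strict} if $g^*\sigma_Y\to\sigma_X$ is an equivalence for every morphism of schemes $g\colon X\to Y$. Let $\Sect(D)$ be the $\infty$-category of strict sections.

\begin{prop}\label{key}
There is an equivalence $\Sect(\Spt)\simeq\Spt(\cB)$, $\sigma\mapsto\widetilde\sigma$, with the following properties.
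\begin{enumerate}
\item The underlying spectrum of $\widetilde\sigma$ on $\Sch_S$ is $\sigma_S$, naturally in $\sigma$.
\item If $\sigma\in\Sect(\SH)$, the presheaf $\widetilde\sigma_0$ on $\cB$ is $\Gamma\circ\sigma$, naturally in $\sigma$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\cA\to\cB$ be the coCartesian fibration classified by $X\mapsto\Sch_X$. It is the pullback of the classical Grothendieck construction $\cA_0$ over the $(2,1)$-category of spans. An object is a pair $(X,U)$ with $U\in\Sch_X$. A morphism $(X,U)\to(Y,V)$ is a framed correspondence $Z$ from $X$ to $Y$ together with a $Y$-morphism $U\times_XZ\to V$. Put $\Pi(X,U):=(X,\PP\times U)$. Taking sections commutes with limits, so by \ref{relpsh} the $\infty$-category of all sections of $\Spt_{\cB}$ is $\Spt(\cA)$. The spectrum attached to $\sigma$ has the value $\sigma_X(U)$ at $(X,U)$.

Let $\delta\colon\cB\to\cA$ be the section $X\mapsto(X,X)$. For every object $(Y,V)$ there is an evident morphism
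\[
 \epsilon_{Y,V}\colon\delta(V)\to(Y,V)
\]
over $\gamma(V\to Y)$. It induces an equivalence
\[
 \Map_{\cB}(X,V)\xrightarrow{\ \sim\ }\Map_{\cA}(\delta(X),(Y,V)).
\]
Indeed, the trivialization $\tau$ involves only the left leg of a span. Hence the fibers of both sides over a point $(Z,f,g,\tau)$ of $\Map_{\cB}(X,Y)$ are the set of $Y$-morphisms $Z\to V$. It follows that $\delta$ is fully faithful and has the right adjoint $(Y,V)\mapsto V$, with counit $\epsilon$. Call a presheaf on $\cA$ \emph{local} if it inverts every $\epsilon_{Y,V}$. Then $\delta^*$ is an equivalence from the local presheaves to $\cP(\cB)$.

For $g\colon V\to Y$ and $U\in\Sch_V$, the map $(g^*\sigma_Y)(U)\to\sigma_V(U)$ is induced by $(V,U)\to(Y,U)$. This morphism is $\epsilon_{Y,V}$ when $U=V$. In general its composite with $\epsilon_{V,U}$ is $\epsilon_{Y,U}$. So $\sigma$ is strict if and only if the terms of the associated spectrum are local. Taking $U=\PP\times V$, we also see that $\Omega$ preserves local presheaves.

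Next we compare the functors $\Omega$ on $\cA$ and on $\cB$. Consider the morphisms
\[
 \epsilon_{X,\PP\times X}\colon\delta\Pi(X)\to\Pi\delta(X).
\]
In $\cA_0$ they are natural with respect to spans. Indeed, for a span $Z$ from $X$ to $Y$, both composites are the span $\PP\times X\leftarrow\PP\times Z\to Y$ with the morphism $\PP\times Z\to\PP\times Y$. They lie over the projections $\PP\times X\to X$, which are natural in $X\in\cB$ by the monoidal structure. Hence they form a transformation $\delta\Pi\to\Pi\delta$ of functors $\cB\to\cA$. It is compatible with the sections at infinity. We obtain a transformation $\delta^*\Omega\to\Omega\delta^*$, which is an equivalence on local presheaves. Passing to the limit along $\Omega$, the functor $\delta^*$ gives the required equivalence.

The morphisms $\epsilon_{S,U}\colon\delta\gamma(U)\to(S,U)$ are natural in $U\in\Sch_S$, and are compatible with $\Pi$, with $\infty$ and with the transformation above. This is immediate, since all the diagrams involved come from $\cA\times_{\cB}\Sch_S$, the ordinary category of arrows of $\Sch_S$. Property 1 follows.

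Let us show property 2. Let $\Gamma'\colon\cG(\cP)\to\Spc$ be corepresented by $(S,*)$, where $*$ is the final presheaf. As in \ref{gamma}, its restriction to $\cP(\Sch_X)$ is the functor $h_X\colon F\mapsto F(X)$ corepresented by $*$. The morphism $\SH\to\cP$, $E\mapsto E_0$, and the unit $*\to(\one_S)_0$ induce a natural map $\Gamma(X,E)\to\Gamma'(X,E_0)$. It is an equivalence, both sides being $\Map(\one_X,E)$. So it suffices to identify two functors $\cP_{\cB}\to\Spc$, namely $\Gamma'$ and evaluation along $\delta$. Both restrict to $h_X$ on the fiber over $X$.

By the dual of \ref{relpsh}, functors $\cP_{\cB}\to\Spc$ are the sections of a Cartesian fibration over $\cB^{\op}$ with fibers $\Fun(\cP(\Sch_X),\Spc)$. In this fibration, the space of morphisms from $h_Y$ to $h_X$ over a given correspondence is
\[
 \Map(h_Y,\,h_X\circ f_*g^*)\simeq h_X(f_*g^*(*))\simeq *
\]
by the Yoneda lemma. The full subcategory spanned by the objects equivalent to some $h_X$ is thus equivalent to $\cB^{\op}$. Any two of its sections are equivalent, which proves the claim.
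\end{proof}

\begin{thm}\label{unique}
The functor $\Sect(\SH)\to\SH(S)$, $\sigma\mapsto\sigma_S$, is an equivalence. In particular, the space of strict sections $\sigma$ equipped with an equivalence $\sigma_S\simeq\one_S$ is contractible. For such a section, there is an equivalence
\begin{equation}\label{transfers}
 \Gamma(X,\sigma_X\otimes N_X)\simeq(\gamma^*N)_0(X),
\end{equation}
natural in $X\in\Corr^{\fr}(\Sm_S)$ and $N\in\SH(S)$, which on objects is the identity of $N(X)$.
\end{thm}
\begin{proof}
A strict section $\sigma$ of $\Spt_{\cB}$ lies in $\Sect(\SH)$ if and only if $\sigma_S$ is motivic and Cartesian. By Proposition \ref{key} and \ref{slices}, this holds if and only if $\widetilde\sigma$ is motivic and Cartesian. So $\sigma\mapsto r_S\widetilde\sigma$ is an equivalence $\Sect(\SH)\simeq\SH^{\fr}(S)$ by Proposition \ref{big}. Its composite with $\gamma_*$ is $\sigma\mapsto\sigma_S$. The reconstruction theorem now gives the first claim, together with a natural equivalence $r_S\widetilde\sigma\simeq\gamma^*\sigma_S$.

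By the projection formula, $(E,N)\mapsto E\otimes N_X$ is a morphism of coefficient functors $\SH\times\SH(S)\to\SH$. If $\sigma_S\simeq\one_S$, it gives a functor $N\mapsto\sigma\otimes N$ from $\SH(S)$ to $\Sect(\SH)$, with $(\sigma\otimes N)_S\simeq N$. The framed spectrum attached to $\sigma\otimes N$ thus restricts to $\gamma^*N$ on smooth schemes. Taking zeroth terms and using property 2 of Proposition \ref{key}, we get (\ref{transfers}).
\end{proof}

\section{Fundamental classes and the main theorem}\label{fund}

\subsection{}\label{traces}
We fix a strict section $\sigma$ with $\sigma_S\simeq\one_S$. Strictness identifies $\sigma_X$ with $\one_X$ for every $X$. Let $f\colon Z\to X$ be finite syntomic with a trivialization $\tau$. Evaluating $\sigma$ on $(Z,f,\mathrm{id},\tau)$, we get a morphism
\[
 \sigma_{f,\tau}\colon f_*\one_Z\to\one_X.
\]
The value of $\sigma$ on $(Z,f,g,\tau)=\gamma(g)\circ(Z,f,\mathrm{id},\tau)$ is the same morphism. Composing on the other side with $\gamma(X'\to X)$ shows that $\sigma_{f,\tau}$ is compatible with base change. To identify it, we use the following lemma.

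\begin{lem}\label{detect}
Let $f\colon Z\to X$ be finite, and let $i\colon Z\to V$ be a closed $X$-immersion into a vector bundle $\pi\colon V\to X$ which has a nowhere vanishing section. Put $W:=V\setminus i(Z)$, and let $E\in\SH(X)$ be the Thom spectrum of $V$. Define
\[
 d\colon V\times_XZ\to V,\qquad d(v,z)=v-i(z).
\]
Then the homotopy class of a morphism $\alpha\colon f_*\one_Z\to\one_X$ is determined by the map of cohomology groups
\[
 E^{-1}(V\setminus0)\xrightarrow{\ d^*\ }E^{-1}(W\times_XZ)\xrightarrow{\ \alpha_{W*}\ }E^{-1}(W),
\]
where $\alpha_W$ is the base change of $\alpha$.
\end{lem}
\begin{proof}
Let $\theta\in E^0(V,V\setminus0)$ be the tautological class. Its image in $E^0(V)\simeq E^0(X)$ is zero, as one sees by restricting along the nowhere vanishing section. Hence $\theta=\partial u$ for some $u\in E^{-1}(V\setminus0)$.

Write $V_Z:=V\times_XZ$, with projections $q\colon V_Z\to V$ and $\pi_Z\colon V_Z\to Z$. Let $s\colon Z\to V_Z$ be the graph of $i$. Then $d^{-1}(0)=s(Z)$ and $qs=i$. The morphism $\alpha$ induces $q_*q^*E_V\to E_V$. This gives a map from the long exact sequence of the pair $(V_Z,q^{-1}W)$ to that of $(V,W)$. Therefore
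\[
 \partial\bigl(\alpha_{W*}d^*u\bigr)=\alpha_{V*}(d^*\theta)
 \quad\text{in}\quad E^0(V,W)=\pi_0\Map(\one_Z,i^!E_V).
\]
It suffices to show that $\alpha\mapsto\alpha_{V*}(d^*\theta)$ is injective.

Regard $d^*\theta$ as a morphism $\one_Z\to s^!\pi_Z^*E_Z$. For $F\in\SH(Z)$, multiplication by it gives a natural map
\[
 t_F\colon F\to s^!\pi_Z^*(F\otimes E_Z).
\]
Translation by $i$ carries the zero section of $V_Z$ to $s$, and identifies $t_F$ with the unit of the adjunction between the Thom transformation of $V_Z$ and its inverse. So $t_F$ is an equivalence. Since $E$ is invertible and $\pi$ is smooth, the exchange map
\[
 x\colon\pi_Z^*(f^!\one_X\otimes E_Z)\to q^!E_V
\]
is also an equivalence. Let $a\colon\one_Z\to f^!\one_X$ be adjoint to $\alpha$. The adjoint $q^*E_V\to q^!E_V$ of $q_*q^*E_V\to E_V$ is $x\circ\pi_Z^*(a\otimes E_Z)$. By naturality of $t$, we get
\[
 \alpha_{V*}(d^*\theta)=s^!(x)\circ s^!\pi_Z^*(a\otimes E_Z)\circ t_{\one_Z}
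 =s^!(x)\circ t_{f^!\one_X}\circ a.
\]
The right side determines $a$, hence $\alpha$.
\end{proof}

\begin{prop}\label{identify}
The morphism $\sigma_{f,\tau}$ is homotopic to the fundamental class $\eta_{f,\tau}$.
\end{prop}
\begin{proof}
The module $f_*\mathcal{O}_Z$ is finite locally free. So $Z$ embeds in the vector bundle $V:=\operatorname{Spec}\operatorname{Sym}(f_*\mathcal{O}_Z)\times\mathbb{A}^1$, which has a nowhere vanishing section. With the notation of Lemma \ref{detect}, the span
\[
 W\longleftarrow W\times_XZ\xrightarrow{\ d\ }V\setminus0
\]
and the base change of $\tau$ form a morphism $c$ of $\Corr^{\fr}(\Sm_X)$.

We now take $X$ as the base scheme. The restriction of $\sigma$ along $\Corr^{\fr}(\Sch_X)\to\Corr^{\fr}(\Sch_S)$ is a strict section with value $\one_X$ at $X$. By (\ref{transfers}), \ref{gamma} and \ref{traces}, for any $N\in\SH(X)$ the action of $c$ on $\gamma^*N$ is $d^*$ followed by the transfer of $(\sigma_{f,\tau})_W$. By the comparison theorem in \ref{known}, it is also $d^*$ followed by the transfer of $(\eta_{f,\tau})_W$. Take $N=E[-1]$ and apply Lemma \ref{detect}.
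\end{proof}

\begin{thm}\label{main}
Let $S$ be a quasi-compact quasi-separated scheme, and let $R$ be an $\mathbb{E}_1$-algebra in $\SH(S)$.
\begin{enumerate}
\item The $\infty$-category $\Corr^R(\Sch_S)$ has the mapping spaces $\mathrm{Corr}^R_S(X,Y)$, and its composition is given by the product of bivariant classes.
\item The functor $M^R\colon\Corr^R(\Sm_S)\to\LMod_R(\SH(S))$ sends $X$ to $R\otimes\Sigma^\infty X_+$. It sends $(Z,f,g,\alpha)$ to the morphism which induces $\alpha_*\circ g^*$ on cohomology.
\item There is a functor $\Phi^R\colon\Corr^{\fr}(\Sch_S)\to\Corr^R(\Sch_S)$ which is the identity on objects. It sends $(Z,f,g,\tau)$ to the correspondence represented by the image of $\eta_{f,\tau}$ in $R^{\BM}(Z/X)$.
\item On $\Corr^{\fr}(\Sm_S)$ there is an equivalence of functors $M^R\circ\Phi^R\simeq R\otimes\mu$.
\end{enumerate}
In particular, on homotopy categories we recover the category and the functors of {\normalfont\cite[\S4]{E2}}.
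\end{thm}
\begin{proof}
Assertions 1 and 2 are Lemma \ref{mapping} and \ref{motive}. By the projection formula, $E\mapsto E\otimes R_X$ is a morphism of coefficient functors $\SH\to\RMod_R$. The composite
\[
 \cB^{\op}\xrightarrow{\ \sigma\ }\SH_{\cB}\to\cG(\SH)\to\cG(\RMod_R)
\]
sends $X$ to $(X,R_X)$. We define $\Phi^R$ to be its opposite. Assertion 3 follows from \ref{traces} and Proposition \ref{identify}.

The two morphisms of coefficient functors $\SH\times\mathcal{M}\to\SH$ given by $(E\otimes R_X)\otimes_{R_X}N_X$ and by $E\otimes N_X$ are equivalent. Using (\ref{MR}), (\ref{transfers}) and (\ref{mu}), we obtain equivalences
\begin{align*}
 \Map_{\mathcal{M}}(M^R\Phi^R(X),N)
 &\simeq\Gamma(X,\sigma_X\otimes N_X)\simeq(\gamma^*N)_0(X)\\
 &\simeq\Map_{\SH(S)}(\mu(X),N)\simeq\Map_{\mathcal{M}}(R\otimes\mu(X),N),
\end{align*}
natural in $X\in\Corr^{\fr}(\Sm_S)$ and $N\in\mathcal{M}$. Assertion 4 follows by the Yoneda lemma.
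\end{proof}

\section{Examples}\label{examples}

\subsection{}
Let $R$ be the motivic cohomology spectrum, with $S$ essentially smooth over a Dedekind domain, or the Milnor--Witt motivic cohomology spectrum, with $S$ essentially smooth over a field. By \cite{E2}, the spaces $\mathrm{Corr}^R_S(X,Y)$ are discrete for smooth $X$ and $Y$. So $\Corr^R(\Sm_S)$ is the ordinary category studied there, which recovers the correspondences of Voevodsky and of Calm\`es--Fasel respectively. If $R$ is an $\mathrm{MSL}$-algebra over a field, the homotopy category is identified in \cite{E2} with the category of Druzhinin and Kolderup \cite{DK}. Thus $\Corr^R(\Sm_S)$ is an $\infty$-categorical enhancement of the latter.

\subsection{}
Take $R=\one_S$. Theorem \ref{main} factors $\mu$ through $\Corr^{\one}(\Sm_S)$. Moreover, for any $N\in\SH(S)$, the functor $H^{\one}(-,N)$ of \ref{motive} extends $N$-cohomology to $\Corr^{\one}(\Sch_S)$. Composing with $\Phi^{\one}$, we see that the Gysin maps of \cite{DJK} along framed finite syntomic morphisms are coherently functorial on all separated $S$-schemes of finite type, smooth or not.

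\end{document}
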